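\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}
\title[Projective normality of double coverings]{A short proof of projective normality for double coverings over a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{normal generation, double covering, anticanonical rational surface}

\begin{abstract}
We give a short proof of the theorem of Rajaguru and Song on the normal generation of invariant adjoint divisors on a minimal double covering of a rational surface $S$ with $\dim|-K_S|\ge 1$. The main step applies Green's $H^0$-lemma to a possibly incomplete linear series on one smooth curve, where the required inequality says only that the series separates two points. No multiplication map on a non-reduced curve is needed.
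\end{abstract}

\maketitle

\section{Introduction}
A base point free divisor $D$ on a complex projective variety $X$ is called \textit{normally generated} if the maps
\begin{equation*}
    \Sym^rH^0(X, D)\rightarrow H^0(X, rD),\qquad r\ge 1,
\end{equation*}
are all surjective. If such a divisor is ample, then it is very ample, because the embedding given by a high multiple of $D$ factors through the morphism given by $D$ \cite[p.~38]{Mumford}. For normal $X$, the resulting embedding is projectively normal.

For an ample divisor $H$ on a smooth surface $X$, Mukai's conjecture predicted that $K_X+rH$ is normally generated whenever $r\ge 4$. The prediction is correct if $H$ is very ample \cite{EL} or just base point free \cite{BL}, and also if $X$ is an anticanonical rational surface \cite{GP01}. On the other hand, a recent preprint of Caucci and Park \cite{CP} gives a counterexample with $r=5$.

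The purpose of this note is to simplify the proof of the following positive result.

\begin{theorem}[{Rajaguru--Song \cite[Theorem 1.2]{RS}}]\label{main}
Let $\pi: X\rightarrow S$ be a ramified double covering, where $S$ is a rational surface with $\dim|-K_S|\ge 1$ and $X$ is minimal, but not necessarily smooth. Suppose that $L$ is a divisor on $S$ such that $K_S+L$ is nef and $L\cdot C\ge 3$ for all curves $C\subset S$. Then $K_X+\pi^*L$ is base point free, and
\begin{equation*}
    \Sym^rH^0(K_X+\pi^*L)\rightarrow H^0(r(K_X+\pi^*L))
\end{equation*}
is surjective for all $r\ge 1$.
\end{theorem}

If $H$ is ample on $S$ and $r\ge 3$, then $K_S+rH$ is nef by the cone theorem. So the theorem contains the following statement.

\begin{corollary}[{\cite[Corollary 1.3]{RS}}]\label{multiples}
For $\pi: X\rightarrow S$ as above, $H$ ample on $S$ and $r\ge 3$, the divisor $K_X+r\pi^*H$ is very ample and normally generated.\qed
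\end{corollary}

We know of two earlier proofs of Theorem \ref{main}: the original one, and Song's extension of it to cyclic coverings \cite{Song}. Let the branch divisor belong to $|2B|$, and put $A=K_S+L$ and $D=A+B$. In both papers, as here, one pushes forward to $S$, and the main task is to prove that
\begin{equation}\label{mixed}
    H^0(A)\otimes H^0(D)\rightarrow H^0(A+D)
\end{equation}
is surjective. The usual restriction to a curve $C\in|A|$ requires $H^1(B)=0$, so that $|D|$ cuts out a complete series on $C$, and this vanishing can fail. In \cite{RS} the remedy is to subtract from $B$ the fixed part of $|-K_S|$ and to study multiplication on that possibly non-reduced curve, one component at a time. In \cite{Song} the auxiliary curve is enlarged by means of the Zariski decomposition of $B$.

Our idea is to keep the incomplete series $V$ that $|D|$ cuts out on $C$, and to exchange the roles of the two factors in Green's $H^0$-lemma. The lemma then asks for
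\begin{equation*}
    h^0((K_S+D)|_C)\le \dim V-2.
\end{equation*}
The left side counts the sections of $D|_C$ that vanish where $C$ meets an anticanonical curve. If $H^1(K_S+B)=0$, all these sections lie in $V$, and the inequality holds because $V$ separates two points. Thus the divisor whose $H^1$ matters is no longer $B$ but $K_S+B$, which is nef by hypothesis. Its $H^1$ vanishes unless it is a sum of fibres of an elliptic pencil. That situation is set apart in \cite{RS} and \cite{Song} as well, and we settle it by the base point free pencil trick.

Beyond textbook surface theory, the proof uses only the two results recalled in Section 2, and both are also used in the earlier proofs. It does without Artin's theory of rational cycles, the induction on non-reduced curves, the classification in \cite[Proposition 1.10]{GP01}, Zariski decomposition, the theorems of Reider and Clifford, and Castelnuovo--Mumford regularity.

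Conventions and notations: the ground field is $\mathbb{C}$, and $S$ is always a smooth projective rational surface. Hence $H^1(\OO_S)=H^1(K_S)=0$, and numerical and linear equivalence agree on $S$; we write both as equality. We call $S$ \textit{anticanonical} if $|-K_S|\neq\emptyset$. A \textit{curve} is a nonzero effective divisor, and $X$ is \textit{minimal} if $K_X$ is nef. For spaces of sections $U$ and $U'$, the span of all products is denoted by $U\cdot U'$. We say that $|G|$ \textit{embeds} a curve $C\subset S$ if the image of $H^0(G)\rightarrow H^0(G|_C)$ is base point free and defines a closed embedding of $C$.

Section 2 states the two quoted results. Section 3 contains two numerical facts about $S$, and Section 4 reduces the theorem to a statement on $S$. Section 5 contains the multiplication lemma and the proof of Theorem \ref{main}.

\section{Preliminaries}
The first result describes nef divisors on an anticanonical surface.

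\begin{theorem}[{Harbourne \cite[Corollary II.3, Theorem III.1(a),(b)]{Harbourne}}]\label{Harbourne}
Let $P$ be a nef divisor on an anticanonical rational surface $S$. Then $H^0(P)\neq 0$. If $-K_S\cdot P\ge 1$, then $H^1(P)=0$. If $-K_S\cdot P\ge 2$, then $P$ is base point free.\qed
\end{theorem}

The second is the $H^0$-lemma. Note that $V$ is allowed to be a proper subspace.

\begin{lemma}[{Green \cite[Theorem 4.e.1]{Green}}]\label{Green}
Let $\xi$ and $\eta$ be divisors on a smooth irreducible projective curve, and let $V\subseteq H^0(\xi)$ be a base point free subspace. If $h^1(\eta-\xi)\le\dim V-2$, then $V\cdot H^0(\eta)=H^0(\xi+\eta)$.\qed
\end{lemma}

\section{Adjoint and nef divisors on anticanonical rational surfaces}
We need only a weak form of \cite[Propositions 3.7 and 3.8]{RS}, which follows directly from the Hodge index theorem.

\begin{proposition}\label{adjoint}
Let $S$ be anticanonical, and let $L$ be a divisor with $L\cdot C\ge 3$ for all curves $C$. Then $L$ is ample. If $A=K_S+L$ is nef and nonzero, then $A$ is ample and $-K_S\cdot A\ge 2$.
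\end{proposition}

\begin{proof}
A divisor that is positive on all curves is effective by Theorem \ref{Harbourne}. So it has positive square, and it is ample by the Nakai--Moishezon criterion. This applies to $L$.

It applies to $A$ as well. Indeed, if $A\cdot C=0$ for an integral curve $C$, then $K_S\cdot C\le -3$, so $C^2\ge 1$ by adjunction. As $A^2\ge 0$, the Hodge index theorem would force $A=0$.

In particular $-K_S\cdot A\ge 1$. If equality held, then $K_S^2=-K_S\cdot L-1\ge 2$, and the Hodge index theorem would give $1=(K_S\cdot A)^2\ge K_S^2\,A^2\ge 2$.
\end{proof}

Next we identify the nef divisors with nonzero $H^1$. The Riemann--Roch computation in the proof is that of \cite[Lemma 3.5]{RS}.

\begin{proposition}\label{exception}
Suppose that $\dim|-K_S|\ge 1$, and let $N$ be a nef divisor with $H^1(N)\neq 0$. Then $|-K_S|$ has two disjoint members, and $N=-mK_S$ for an integer $m\ge 1$.
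\end{proposition}

\begin{proof}
We have $N\neq 0$ because $H^1(\OO_S)=0$, and $K_S\cdot N=0$ by Theorem \ref{Harbourne}. Write $-K_S=F+M$, where $F\ge 0$ is the fixed part and $M\neq 0$ is the moving part. Then $N\cdot F=N\cdot M=0$. By the Hodge index theorem, the nonzero nef classes $N$ and $M$ are proportional, so $M\cdot F=M^2=0$. Now
\begin{equation*}
    \chi(-F)=1-\tfrac{1}{2}F\cdot M=1\qquad\text{and}\qquad h^2(-F)=h^0(-M)=0.
\end{equation*}
Hence $h^0(-F)>0$, that is, $F=0$.

Thus $|-K_S|$ has no fixed part and $K_S^2=0$, so two general members are disjoint. Also $N=-mK_S$ for some rational $m>0$. Since $K_S^2=0$, the surface $S$ contains a $(-1)$-curve $\Gamma$, and $m=N\cdot\Gamma$ is an integer.
\end{proof}

\section{Sections of adjoint divisors on a double covering}
Let $\pi: X\rightarrow S$ and $L$ be as in Theorem \ref{main}, and let the branch divisor belong to $|2B|$, so that
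\begin{equation*}
    \pi_*\OO_X=\OO_S\oplus\OO_S(-B)\qquad\text{and}\qquad K_X=\pi^*(K_S+B).
\end{equation*}
We put
\begin{equation*}
    N=K_S+B,\qquad A=K_S+L,\qquad D=N+L=A+B.
\end{equation*}
The following reduction is essentially the one in \cite{RS}, made in all degrees at once.

\begin{lemma}\label{reduction}
The divisor $N$ is nef, $D$ is ample with $-K_S\cdot D\ge 3$, and $K_X+\pi^*L=\pi^*D$ is base point free. Moreover, $\pi^*D$ is normally generated provided that, for all $k\ge 1$,
\begin{align}
    H^0(D)\cdot H^0(kD)&=H^0(D+kD),\label{even}\\
    H^0(A)\cdot H^0(kD)&=H^0(A+kD).\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Since $K_X=\pi^*N$ is nef, so is $N$. Therefore $D$ is ample by Proposition \ref{adjoint}, and $-K_S\cdot D\ge -K_S\cdot L\ge 3$. By Theorem \ref{Harbourne}, $D$ is base point free, and hence so is $\pi^*D$.

For $k\ge 0$, the projection formula gives
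\begin{equation*}
    H^0(X, (k+1)\pi^*D)=H^0(D+kD)\oplus H^0(A+kD),
\end{equation*}
compatibly with multiplication by sections pulled back from $S$. So \eqref{even} and \eqref{odd} say that
\begin{equation*}
    H^0(X, \pi^*D)\cdot\pi^*H^0(kD)=H^0(X, (k+1)\pi^*D).
\end{equation*}
Normal generation follows by induction on $k$.
\end{proof}

\begin{example}
The difference between $H^1(B)$ and $H^1(N)$ is already visible for Horikawa surfaces. Take $S=\mathbb{F}_4$, with negative section $\Gamma$ and fibre $f$, and $B=3\Gamma+10f$. The direct image of $\OO_S(B)$ on $\mathbb{P}^1$ has summands of degrees $10, 6, 2, -2$, so $h^1(B)=1$. On the other hand, $N=\Gamma+4f$ has $h^1(N)=0$.
\end{example}

\section{Proof of the main theorem}
Both \eqref{even} and \eqref{odd} will be deduced from one lemma. The last paragraph of its proof is the standard restriction argument, as in \cite[Observation 1.1]{GP01}.

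\begin{lemma}\label{key}
Let $S$ be anticanonical, and let $P$ be an ample divisor with $-K_S\cdot P\ge 2$. Let $G$ be a divisor such that $|G|$ embeds a general member of $|P|$ and
\begin{equation*}
    H^1(K_S+G-P)=0.
\end{equation*}
Then $H^0(P)\cdot H^0(G)=H^0(P+G)$.
\end{lemma}

\begin{proof}
Fix $E\in|-K_S|$. By Theorem \ref{Harbourne} and Bertini's theorem, a general $C\in|P|$ is smooth, irreducible and not a component of $E$. Then $Z=E|_C$ is an effective divisor of degree at least $2$ on $C$. Consider the following two subspaces of $H^0(G|_C)$:
\begin{equation*}
    V=\operatorname{im}\bigl(H^0(G)\rightarrow H^0(G|_C)\bigr),\qquad W=H^0(G|_C-Z).
\end{equation*}
By hypothesis $H^1(G-E-C)=0$, so $H^0(G-E)$ surjects onto $W$. In particular $W\subseteq V$. Since $V$ embeds $C$, vanishing on $Z$ imposes at least two conditions on $V$. By Serre duality and the adjunction formula $K_C=(K_S+P)|_C$, we get
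\begin{equation*}
    h^1((P-G)|_C)=h^0((K_S+G)|_C)=\dim W\le\dim V-2.
\end{equation*}
Lemma \ref{Green} now gives $V\cdot H^0(P|_C)=H^0((P+G)|_C)$.

Elements of $V$ lift to $S$ by definition, and those of $H^0(P|_C)$ lift because $H^1(\OO_S)=0$. So any section of $P+G$ agrees on $C$ with an element of $H^0(P)\cdot H^0(G)$. The difference is the equation of $C$ times a section of $G$, and hence lies in $H^0(P)\cdot H^0(G)$ too.
\end{proof}

As a first application we recover a known fact, see \cite[Theorem 1.3]{GP01}, where it is credited to Harbourne.

\begin{corollary}\label{base}
Let $S$ be anticanonical, and let $P$ be an ample divisor with $-K_S\cdot P\ge 3$. Then $H^0(P)\cdot H^0(kP)=H^0((k+1)P)$ for all $k\ge 1$. In particular, $P$ is very ample.
\end{corollary}

\begin{proof}
A general $C\in|P|$ is smooth and irreducible, and
\begin{equation*}
    \deg P|_C=2g(C)-2-K_S\cdot P\ge 2g(C)+1.
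\end{equation*}
So $P|_C$ is very ample. All its sections lift to $S$, hence $|P|$ embeds $C$, and therefore so does $|kP|$. Moreover $H^1(K_S+(k-1)P)=0$, by rationality if $k=1$ and by Kodaira vanishing if $k\ge 2$. Apply Lemma \ref{key} with $G=kP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the notation of Section 4. By Lemma \ref{reduction}, it is enough to prove \eqref{even} and \eqref{odd}. Corollary \ref{base} gives \eqref{even}, and it shows that both $D$ and $L$ are very ample. If $A=0$, then \eqref{odd} is trivial. Otherwise $A$ is ample with $-K_S\cdot A\ge 2$ by Proposition \ref{adjoint}, so we may take $P=A$ in Lemma \ref{key}. Fix $k\ge 1$, and note that
\begin{equation*}
    K_S+kD-A=N+(k-1)D.
\end{equation*}

\medskip
Case I: $H^1(N+(k-1)D)=0$.

Then \eqref{odd} is Lemma \ref{key} with $G=kD$.

\medskip
Case II: $H^1(N+(k-1)D)\neq 0$.

Then $k=1$ by Theorem \ref{Harbourne}. By Proposition \ref{exception}, we have $D=L-mK_S$ with $m\ge 1$, and there is a base point free subspace $U\subseteq H^0(-K_S)$ of dimension two. For $j\ge 0$, the divisor $T_j=A+L-jK_S$ is ample, so $H^1(K_S+T_j)=0$ by Kodaira vanishing. The exact sequence
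\begin{equation*}
    0\rightarrow\OO_S(K_S+T_j)\rightarrow U\otimes\OO_S(T_j)\rightarrow\OO_S(T_{j+1})\rightarrow 0
\end{equation*}
then shows that $H^0(T_{j+1})=H^0(T_j)\cdot U$. Since $K_S+L-A=0$, Lemma \ref{key} with $G=L$ gives $H^0(T_0)=H^0(A)\cdot H^0(L)$. Hence
\begin{equation*}
    H^0(A+D)=H^0(T_m)=H^0(A)\cdot H^0(L)\cdot U^m\subseteq H^0(A)\cdot H^0(D).
\end{equation*}
This proves \eqref{odd}, and with it the theorem.
\end{proof}

\begin{remark}
The hypothesis $\dim|-K_S|\ge 1$ was needed only in Case II; elsewhere a single anticanonical curve was enough. Since $h^1(\OO_X)=h^1(-B)=h^1(N)$, Case II arises only when $X$ is irregular. So if $H^1(\OO_X)=0$, Theorem \ref{main} holds over every anticanonical rational surface.
\end{remark}

\begin{remark}
Castelnuovo--Mumford regularity on $X$, which is invoked in \cite{RS} for $k\ge 2$, does not cover $k=2$, because $h^2(\OO_X)=h^0(N)>0$. In \cite{Song} it is used only for $k\ge 3$. The argument above includes $k=2$ with no extra work.
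\end{remark}

We close with the application that motivated \cite{RS}. Let $Y$ be a Horikawa surface, that is, a smooth minimal surface of general type with $K_Y^2=2p_g(Y)-4$. By \cite[Lemma 1.3, Theorem 1.6]{Horikawa}, there are morphisms $Y\xrightarrow{\mu}X\xrightarrow{\pi}S$, where $S$ is $\mathbb{P}^2$ or a Hirzebruch surface, $\pi$ is a double covering, $X$ has at worst rational double points, and $\mu$ is its minimal resolution.

\begin{corollary}[{\cite[Section 5]{RS}}]
If $H$ is ample on $S$ and $r\ge 3$, then $K_Y+r\mu^*\pi^*H$ is base point free and normally generated.
\end{corollary}

\begin{proof}
We have $K_Y=\mu^*K_X$ and $\mu_*\OO_Y=\OO_X$. So $K_X$ is nef, and $K_X+r\pi^*H$ has the same section ring as its pullback $K_Y+r\mu^*\pi^*H$. Now use Corollary \ref{multiples}.
\end{proof}

\end{document}
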